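# On the Probability of Boundedness and Path Properties of Infinite Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the probability that a randomly labelled infinite binary tree satisfies a specification that goes beyond monadic second-order logic (MSO). Specifications may use the unbounding quantifier, quantifiers over branches, and the quantifier "for almost all branches", provided that these are not applied to formulas with free variables ranging over arbitrary sets. We give an algorithm that translates each such sentence into an MSO sentence with the same truth value in almost every tree. Its probability is therefore a computable algebraic number. This extends the probabilistic Rabin tree theorem to weak MSO+U, with or without path quantifiers, and to weak MSO+∇.

## 1 Introduction

MSO on the infinite binary tree cannot say that the delay between a request and its answer is bounded, or that a property holds on almost every branch. Two quantifiers have been introduced for such specifications. The formula $\mathsf U F.\varphi$ says that $\varphi$ holds for arbitrarily large finite sets $F$ [2]. The formula $\nabla\pi.\varphi$ says that $\varphi$ holds for almost all branches $\pi$ [17].

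Unrestricted use of either quantifier makes MSO undecidable [1, 6, 7]. Several restricted logics remain decidable, among them weak MSO+U [8], its extension with path quantifiers [3], and weak MSO+∇ [4, 5]. These results concern the existence of a model. When the labels of the tree are chosen at random, one wants to know how likely the tree is to be a model.

**Problem.** Can one compute the probability that a random tree satisfies a given sentence with unbounding, path and almost-all-paths quantifiers?

For MSO itself the answer is positive [18]. We know of no earlier solution for any of the extensions above, even for weak MSO+U.

### 1.1 Main Results

We solve the problem for one logic that contains all three extensions and full MSO. We call it MSO+UP∇. It adds the quantifiers $\mathsf UF$, $\exists\pi$ and $\nabla\pi$ to MSO, under one restriction: they may only be applied to formulas whose free variables range over nodes, finite sets and branches. The logic also contains Parys's MSO+U$^{\mathrm{fin}}$ [20].

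**Theorem 1.** *Given a sentence $\varphi$ of MSO+UP∇, one can compute an MSO sentence that has the same truth value as $\varphi$ in almost every tree. In particular, the models of $\varphi$ form a measurable set, whose probability is algebraic and computable.*

**Corollary 2.** *The probability that a binary branching process with rational transition probabilities generates a model of a given sentence of MSO+UP∇ is algebraic and computable.*

The restriction cannot be dropped for $\mathsf U$ or for $\nabla$. Over a one-letter alphabet, computing the probability amounts to deciding truth in the unlabelled tree, and this would be impossible by [6, 7].

Two examples illustrate the theorem. The second shows that a null set of exceptions is unavoidable, even if we only ask for an MSO sentence that implies $\varphi$.

**Proposition 3.** *Over the alphabet $\{a,b,c\}$, the probability that some branch has at most one $c$, bounded blocks of $a$'s and unbounded blocks of $b$'s is $(1+\sqrt7)/4$.*

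**Proposition 4.** *There is a sentence of weak MSO+U of probability $1$ whose set of models contains no nonempty regular language.*

### 1.2 The Algorithm

We assign to each tree a finite *class*, which records what kinds of finite subsets it has and whether they can be arbitrarily large. Section 3 shows that the class is almost surely definable in MSO.

The class of a tree together with a branch is not definable in this way. Section 4 determines which such classes occur in a random tree. By Ramsey's theorem, a branch eventually splits into blocks with a common idempotent class $e$. There are then two cases.

- If there can be infinitely many such branches, they contain a supercritical Galton–Watson tree. The branch can then be steered so as to realize every consistent combination of bounded and unbounded quantities.
- Otherwise each such branch meets every possible block, and everything that can be unbounded on it is unbounded.

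Algorithm 1 turns this description into MSO sentences. Algorithm 2 uses them to eliminate the new quantifiers, and then computes the probability of the resulting sentence.

### 1.3 Related Work

The probability of a tree language was computed for deterministic automata by Chen, Dräger and Kiefer [10], and for game automata by Michalewski and Mio [16]. Niwiński, Przybyłko and Skrzypczak treated weak MSO [19]. The strongest previous result is the theorem of Niwiński, Parys and Skrzypczak for full MSO [18]. It describes the probability by fixed points over the reals and applies Tarski's quantifier elimination. We use it both during the translation and at its end.

Several ingredients are familiar. Our classes are close to the types that Parys uses for $\mathsf U$ [20]. The analysis of boundedness through idempotents goes back to work on distance automata; see [22]. Recurrent states are the standard tool for almost-sure properties of Markov chains [12]. The distinction between supercritical and single-path behaviour appears in the ω-regular model checking of branching processes [15]. The main new step is Theorem 11, which handles simultaneous boundedness and unboundedness requirements along a branch, including requirements on the subtrees hanging from it.

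## 2 Background in Logic and Measure

### 2.1 Trees and measure

A *tree* is a map $t:\{L,R\}^*\to\Sigma$, where $\Sigma$ is a finite alphabet. Its subtree at the node $v$ is $t_v$. The measure $\mu$ makes all labels independent and uniform. A *branch* is an element of $\{L,R\}^\omega$, identified with its set of finite prefixes. If $v\in\pi$, then $\pi_v$ is the part of $\pi$ after $v$. The uniform measure on branches is $\lambda$. Both measures are completed.

Each $t_v$ has law $\mu$. Hence a statement that holds almost surely also holds almost surely in all subtrees at once. We use this without comment. We also use the following consequence of Lévy's zero–one law [13].

**(L)** Let $(\mathcal H_n)$ be a filtration that generates all events up to null sets, let $A$ be an event, and let $\varepsilon>0$. Almost surely, if $\Pr(A\mid\mathcal H_n)\ge\varepsilon$ for infinitely many $n$, then $A$ occurs.

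### 2.2 The logic

There are variables for nodes $x$, arbitrary sets $X$, finite sets $F$ and branches $\pi$. Atomic formulas express labels, the two successor relations and membership. Boolean connectives and the quantifiers $\exists x$, $\exists X$, $\exists F$ may be used freely. If $\varphi$ has no free variable of the sort $X$, one may also form:

- $\mathsf UF.\varphi$, which holds if the finite sets satisfying $\varphi$ have unbounded size;
- $\exists\pi.\varphi$, which holds if some branch satisfies $\varphi$;
- $\nabla\pi.\varphi$, which holds if the branches violating $\varphi$ form a $\lambda$-null set.

We treat node variables as singleton finite sets.

A formula without $\mathsf U$ and $\nabla$ is *plain*. Finiteness and being a branch are definable in MSO, so plain formulas are MSO formulas, and we quantify over branches freely in them. We write $\varphi\approx\psi$ if, in almost every tree, $\varphi$ and $\psi$ agree under *all* valuations of their free variables. This relation is preserved by all connectives and quantifiers.

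### 2.3 Types and classes

A *ray* is a pair $(t,\pi)$. A *context* is a tree from which the subtree at one non-root node, the *hole*, has been removed. Its *spine* is the path from the root to the hole. An *object* is a tree, a ray or a context. The product $c\cdot o$ puts the object $o$ into the hole of $c$. If $o$ has a branch or a spine, the spine of $c$ is prepended to it. An infinite product of contexts is a ray.

Fix a quantifier rank $k\ge2$. For a finite set $F$ of nodes of $o$, the *type* $\mathrm{tp}(o,F)$ is the rank-$k$ MSO theory of $o$, with predicates for $F$ and for the branch or spine. We use the following standard facts [21, 23].

- There are finitely many types. Each is definable by a plain formula and determines whether $F$ is empty.
- The type of an object assembled from finitely many parts is computable from the types of the parts. Changing a valuation inside a subtree, while keeping its type there, preserves all formulas of rank $k$.
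- The type of an infinite product of contexts, all of one type $\sigma_0$ and with $F$ empty, is computable from $\sigma_0$.

For a type $\sigma$, put
$$f_\sigma(o)=\sup\{|F| : \mathrm{tp}(o,F)=\sigma\}\ \in\ \{-\infty\}\cup\mathbb N\cup\{\infty\}.$$
The *kind* of this value is one of $-\infty$, $0$, $+$, $\infty$, where $+$ means finite and positive. The *class* $[o]$ is the vector of the kinds of all $f_\sigma(o)$. Exactly one coordinate has kind $0$, namely $\mathrm{tp}(o,\emptyset)$.

The values $f_\sigma$ of an assembled object are maxima of sums of the values of its parts, with $-\infty$ absorbing. Taking kinds commutes with these operations. Thus classes compose effectively, and $[c\cdot o]=[c]\cdot[o]$.

### 2.4 Two results that we use

**Theorem A** ([14, 18]). *The models of an MSO sentence form a $\mu$-measurable set. Its measure is an algebraic number, and a representation of this number can be computed from the sentence.*

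The next statement is a special case of the decidability of domination for cost monadic logic on finite trees.

**Theorem B** ([11]). *Let $\mathcal R$ be a regular set of finite trees. Let $g$ and $h$ be functions of the form $p\mapsto\max\{|Y| : p\models\theta(Y)\}$, with $\theta$ in MSO and $\max\emptyset=0$. One can decide whether $h$ is bounded on every subset of $\mathcal R$ on which $g$ is bounded.*

## 3 Classes of Random Trees

### 3.1 How to define the class of a tree

Let $\tau(t)$ be the set of types $\sigma$ with $f_\sigma(t)\ne-\infty$. This value is definable by plain sentences, and is determined by the root label and the values on the two subtrees. Let $T$ be the set of values of positive probability. It is computable by Theorem A.

We will use the following Markov property for both $\kappa=\tau$ and $\kappa=[\cdot]$.

**(M)** Fix a finite antichain $D$. Condition on the labels outside the subtrees rooted in $D$, and on the values $\kappa(t_v)$ for $v\in D$. Then these subtrees are independent, and each has law $\mu$ conditioned on its value.

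The conditioning data determine $\kappa(t)$. Hence (M) also holds for a tree conditioned on $\kappa(t)$.

For $z\in T$ and $\sigma\in z$, call the pair $(z,\sigma)$ *large* if $f_\sigma$ is essentially unbounded on the event $\{\tau=z\}$.

**Lemma 5.** *The large pairs are computable. There is a constant $K\ge1$ such that, almost surely, $f_\sigma(t)\le K$ whenever $\sigma\in\tau(t)$ and $(\tau(t),\sigma)$ is not large.*

*Proof.* Take the pairs $(z,\sigma)$ as the nonterminals of a context-free grammar over the letter $1$. For $i\in\{0,1\}$, include the rule
$$(z,\sigma)\to1^i\,(z_L,\sigma_L)(z_R,\sigma_R)$$
if some root label combines $z_L,z_R$ into $z$ and combines $\sigma_L,\sigma_R$ into $\sigma$, where the root belongs to $F$ exactly when $i=1$. Let $(z,\sigma)$ produce the empty word if $\sigma$ describes the empty set.

Almost surely all subtrees have their value in $T$. Then every $F$ of type $\sigma$ gives a derivation of $1^{|F|}$ from $(\tau(t),\sigma)$.

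Conversely, a derivation of $1^m$ from $(z,\sigma)$ describes a finite labelled prefix with values from $T$ at its leaves. This is an event of positive probability on which $\tau=z$ and $f_\sigma\ge m$.

So the essential supremum of $f_\sigma$ on $\{\tau=z\}$ is the supremum of the lengths of the generated words. Finiteness of a context-free language is decidable. ∎

A node $v$ is *$\sigma$-critical* in $t$ if some $F$ with $\mathrm{tp}(t,F)=\sigma$ makes the pair $(\tau(t_v),\mathrm{tp}(t_v,F_v))$ large. Here $F_v$ is the part of $F$ in $t_v$. Being $\sigma$-critical is a plain property.

**Lemma 6.** *Almost surely, $f_\sigma(t)=\infty$ if and only if $t$ has infinitely many $\sigma$-critical nodes. Consequently, for each class $s$ one can compute a plain sentence that is almost surely equivalent to $[t]=s$.*

*Proof.* If no node of depth $n$ is critical, then $f_\sigma(t)\le2^n(K+1)$.

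For the converse, let $\mathcal H_n$ be generated by the labels at depth less than $n$ and the values of $\tau$ at depth $n$. Whether some node of depth $n$ is critical is determined by $\mathcal H_n$. If one is, then (M) gives
$$\Pr(f_\sigma\ge m\mid\mathcal H_n)\ \ge\ \min_{(z,\sigma')\text{ large}}\Pr(f_{\sigma'}\ge m\mid\tau=z)\ >\ 0 .$$
Apply (L) for every $m$. The last assertion follows because the kinds $-\infty$ and $0$ are plain properties. ∎

Let $S$ be the set of tree classes of positive probability, which is now computable. For $s\in S$, let $\mu_s$ be $\mu$ conditioned on the class $s$. Let $\mathcal G_n$ be generated by the labels at depth less than $n$ and the classes at depth $n$.

### 3.2 Arrows and patterns

For nodes $u<v$, let $c$ be the context of $t$ with root $u$ and hole $v$. The triple
$$\gamma(u,v)=([t_u],[c],[t_v])$$
is an *arrow* from $[t_u]$ to $[t_v]$. Arrows compose, and $\gamma(u,w)=\gamma(u,v)\gamma(v,w)$.

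The class $[c]$ is a product, in a finite semigroup, determined by the labels and directions on the spine and the classes of the subtrees hanging from it. By Lemma 6, arrows are therefore almost surely definable by plain formulas.

A *pattern* is a finite binary tree with letters at its internal nodes and classes from $S$ at its leaves. One leaf, different from the root, is its hole. The pattern *occurs* at a node of $t$ if the labels and classes below that node match it. A pattern $p$ determines an arrow $\gamma(p)$. If this arrow starts at $s$, then $p$ occurs at the root with positive $\mu_s$-probability.

A *choice* on $p$ consists of a set of internal nodes and, at each leaf other than the hole, a type whose kind in that leaf's class is not $-\infty$. A choice determines a context type. Its *weight* is the number of chosen nodes plus the number of leaves whose chosen type describes a nonempty set. Let $g_\sigma(p)$ be the greatest weight of a choice of type $\sigma$.

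The class of a leaf determines its value of $\tau$. We call $p$ *complete* if no choice whose type has kind $+$ in $\gamma(p)$ puts a large pair at a leaf. The complete patterns with a given arrow form a regular set, and $g_\sigma$ has the form required in Theorem B.

**Lemma 7.** *Almost surely, every context in $t$ is an occurrence of a complete pattern. For every such occurrence $c$ of a complete pattern $p$, and every $\sigma$ of kind $+$ in $[c]$,*
$$g_\sigma(p)\le f_\sigma(c)\le K\,g_\sigma(p).$$

*Proof.* Every choice is realized by a finite set at least as large as its weight. Conversely, a finite set of type $\sigma$ induces a choice. By completeness and Lemma 5, it has at most $K$ elements below each leaf. This proves the inequalities.

Now fix a context $c$ in $t$. In each subtree $t_w$ hanging from its spine, consider the $\sigma'$-critical nodes for all types $\sigma'$ with $f_{\sigma'}(t_w)<\infty$. There are finitely many, by Lemma 6. Cut $t_w$ at a greater depth and record the classes there.

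This gives a pattern. A choice whose type has kind $+$ induces on each $t_w$ a type $\sigma'$ with $f_{\sigma'}(t_w)<\infty$. A leaf carrying a large pair would then be $\sigma'$-critical, which we have excluded. ∎

## 4 Branches of Random Trees

### 4.1 Factorizations

Let $\mathcal E$ be the finite, computable set of arrows $e$ of patterns that satisfy $ee=e$. Fix $e\in\mathcal E$, from $s$ to $s$. An *$e$-pattern* is a pattern with arrow $e$. Complete $e$-patterns exist by Lemma 7.

An *$e$-node* is a node $v\neq\epsilon$ with $\gamma(\epsilon,v)=e$. An *$e$-factorization* of a branch is a sequence $\epsilon=v_0<v_1<\cdots$ of its nodes with $\gamma(v_{i-1},v_i)=e$ for all $i\ge1$. The contexts $c_i$ from $v_{i-1}$ to $v_i$ are its *blocks*. A branch with such a factorization is an *$e$-branch*.

By Ramsey's theorem, almost surely every branch $\pi$ has a node $v$ such that $\pi_v$ is an $e$-branch of $t_v$ for some $e\in\mathcal E$.

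Let $P$ be the set of context types whose kind in $e$ is not $-\infty$, and let $P^+$ consist of those of kind $+$. The *profile* of a factorization is
$$I=\{\sigma\in P^+ : \sup_i f_\sigma(c_i)=\infty\}.$$

**Lemma 8.** *The class of a ray with an $e$-factorization of profile $I$ depends only on $e$ and $I$. This class, denoted by $\langle e,I\rangle$, is computable.*

*Proof.* Let $\sigma_0\in P$ be the type describing the empty set. Let $\rho_0$ be the type of an infinite product of contexts of type $\sigma_0$. For a ray type $\rho$, consider the regular language
$$A_\rho=\{\sigma_1\ldots\sigma_n\in P^* : \sigma_1\cdots\sigma_n\cdot\rho_0=\rho\}.$$
A finite set meets only finitely many blocks, so
$$f_\rho(t,\pi)=\sup\Big\{\sum_{i=1}^n f_{\sigma_i}(c_i) : \sigma_1\ldots\sigma_n\in A_\rho\Big\}.\tag{1}$$
The kind is $-\infty$ if $A_\rho$ is empty. Otherwise it is $0$ exactly when $\rho$ describes the empty set.

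We claim that the kind is $\infty$ exactly when one of the following decidable conditions holds:

1. some word of $A_\rho$ contains a letter of kind $\infty$;
2. words of $A_\rho$ contain arbitrarily many letters other than $\sigma_0$;
3. some word of $A_\rho$ contains a letter of $I$ at a position other than the first.

Conditions 1 and 2 clearly suffice. For condition 3, note that $ee=e$ implies $P\cdot P=P$. A nonempty word over $P$ can therefore be replaced by a word of any positive length with the same product. So the letter from $I$ can be moved to any position $i\ge2$, and (1) is infinite.

If all three conditions fail, each sum in (1) has boundedly many nonzero terms. Each of them either comes from the fixed block $c_1$ and is finite, or has a type in $P^+\setminus I$. Hence the sums are bounded. ∎

A set $I\subseteq P^+$ is *realizable* if there are complete $e$-patterns $p_1,p_2,\ldots$ such that, for $\sigma\in P^+$, the sequence $g_\sigma(p_i)$ is unbounded exactly when $\sigma\in I$. Let $I_e$ be the set of $\sigma\in P^+$ for which $g_\sigma$ is unbounded on the complete $e$-patterns.

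**Lemma 9.** *The realizable sets and $I_e$ are computable. Almost surely, the profile of every $e$-factorization is realizable, and hence contained in $I_e$.*

*Proof.* By interleaving sequences, $I$ is realizable if and only if each $g_\sigma$ with $\sigma\in I$ is unbounded on some set of complete $e$-patterns on which $\max_{\sigma'\in P^+\setminus I}g_{\sigma'}$ is bounded. Theorem B decides this, and also decides membership in $I_e$. The second statement follows from Lemma 7. ∎

An $e$-branch is *saturated* if every complete $e$-pattern occurs as the second block of one of its $e$-factorizations.

**Lemma 10.** *Almost surely, every saturated $e$-branch has class $\langle e,I_e\rangle$.*

*Proof.* Its class is $\langle e,I\rangle$ for some $I\subseteq I_e$. This can differ from $\langle e,I_e\rangle$ only at a type $\rho$ for which condition 3 holds with a letter $\sigma\in I_e$. Move that letter to position $2$. By saturation and Lemma 7, there are factorizations with $f_\sigma(c_2)$ arbitrarily large. Thus (1) gives $f_\rho(t,\pi)=\infty$, as required. ∎

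### 4.2 Which classes occur

Call $e$ *prolific* if, with positive probability, there are infinitely many $e$-branches. This event says that there are infinitely many nodes at which two $e$-branches separate. It is almost surely a plain property, so Theorem A decides whether $e$ is prolific. Put
$$R(e)=\begin{cases}\{\langle e,I\rangle : I\text{ realizable}\}&\text{if $e$ is prolific,}\\ \{\langle e,I_e\rangle\}&\text{otherwise.}\end{cases}$$

**Theorem 11.** *Almost surely, if $t$ has an $e$-branch, then the classes of its $e$-branches are exactly the elements of $R(e)$.*

*Proof.* We work under $\mu_s$. We may assume that $e$-branches exist with positive probability.

**The case where $e$ is not prolific.** Fix a node $u$ and a complete $e$-pattern $p$. Let $A$ be the event that $p$ occurs at some $e$-node below $u$, and that the subtree at its hole has an $e$-branch.

If there is an $e$-node of depth $n$ below $u$, then by (M) the probability of $A$ given $\mathcal G_n$ is at least a positive constant independent of $n$. By (L), almost surely $A$ occurs whenever there are infinitely many $e$-nodes below $u$. This holds for all $u$ and $p$ simultaneously.

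Almost surely there are finitely many $e$-branches. Given one of them, $\pi$, choose $u\in\pi$ on no other. The event $A$ supplies an $e$-branch through $u$ with second block $p$. That branch must be $\pi$. So $\pi$ is saturated, and Lemma 10 applies.

**The case where $e$ is prolific.** By Lemmas 8 and 9, every $e$-branch has its class in $R(e)$. We prove the converse in three steps.

*Step 1: the expected number of $e$-nodes exceeds one at some depth.* Let $N_n$ count the $e$-nodes of depth $n$. Let $M_n$ count the nodes of depth $n$ that lie on $e$-branches. With positive probability $M_n\to\infty$, so $\mathbb E M_n\to\infty$.

Call an arrow $m$ *extendable* if $m\,\gamma(q_m)=e$ for some pattern $q_m$, and fix one such pattern for each $m$. There are finitely many arrows. So there are $d$ and $\delta>0$ such that each $q_m$ has its hole at depth at most $d$ and has probability at least $\delta$, given the class of its root.

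If $v\ne\epsilon$ lies on an $e$-branch, then $\gamma(\epsilon,v)$ is almost surely extendable. Given $\gamma(\epsilon,v)=m$, the pattern $q_m$ occurs at $v$ with probability at least $\delta$, by (M). Its hole is then an $e$-node. Summing over the nodes $v$ of depth $n$ gives
$$\mathbb E N_{n+1}+\dots+\mathbb E N_{n+d}\ \ge\ \delta\,\mathbb E M_n .$$
Hence we can fix $n$ with $\mathbb E N_n>1$.

*Step 2: a supercritical process built from finitely many patterns.* Let $\mathcal K_\ell$ be the finite set of complete $e$-patterns with height at most $\ell$ and hole at depth $n$. Let $\beta_\ell$ be the expected number of nodes of depth $n$ that are the hole of some pattern of $\mathcal K_\ell$ occurring at the root. By Lemma 7, $\beta_\ell$ increases to $\mathbb E N_n$. Fix $\ell$ with $\beta_\ell>1$.

The pattern leading to one hole may inspect the subtree at another hole. We remove this dependence with a buffer. Concatenate $\ell$ copies of a fixed pattern from $\mathcal K_\ell$. The resulting pattern $q$ has probability $\eta>0$, and its hole $h$ has depth $\ell n$. Choose $j$ with $\beta_\ell^{\,j}\eta>1$.

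The *offspring* of the root are the nodes $vh$, with $|v|=jn$, such that:

- the path from the root to $v$ consists of $j$ successive occurrences of patterns from $\mathcal K_\ell$;
- the pattern $q$ occurs at $v$.

Applying (M) along each path shows that the expected number of offspring is $\beta_\ell^{\,j}\eta>1$.

Consider the antichain $D=\{vh : |v|=jn\}$. The first $j$ patterns on any path end above the depth of $D$. An occurrence of $q$ at $v$ lies in $t_v$ and inspects $t_{vh}$ only through its class. So the set of offspring is determined by the classes at $D$ and the labels outside the subtrees rooted in $D$. By (M), given these data, the subtrees at the offspring are independent with law $\mu_s$.

Iterating the definition therefore gives a supercritical Galton–Watson process. Call a node of class $s$ *alive* if the process started there survives. This has probability $\alpha>0$.

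*Step 3: inserting prescribed blocks.* Fix a complete $e$-pattern $p$. Let $A_p$ be the event that $p$ occurs, with an alive hole, at some individual of the process.

Let $\mathcal H_i$ reveal the first $i$ generations and everything outside the subtrees of generation $i$. This filtration generates all events. If generation $i$ is nonempty, then
$$\Pr(A_p\mid\mathcal H_i)\ge\alpha\,\mu_s(p\text{ occurs at the root})>0.$$
By (L), almost surely $A_p$ holds for every $p$ at every alive node.

A tree with an $e$-branch has $e$-nodes at infinitely many depths. By (M) and (L), applied to $\mathcal G_n$, almost surely one of them is alive.

Now let $I$ be realizable, with witnesses $p_1,p_2,\ldots$. Go from the root to an alive $e$-node. Follow its process to an occurrence of $p_1$ with an alive hole. From that hole, follow a new process to an occurrence of $p_2$ with an alive hole, and continue in this way.

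We obtain an $e$-factorization. Apart from the first, its blocks are occurrences of $p_1,p_2,\ldots$ and of patterns from the finite set $\mathcal K_\ell$. By Lemma 7 its profile is $I$. Its class is $\langle e,I\rangle$. ∎

### 4.3 Which classes have positive measure

Choose $(t,\pi)$ according to $\mu\otimes\lambda$, and let $v_n$ be the node of $\pi$ at depth $n$. Let $\mathcal H_n$ reveal $v_n$, the labels outside $t_{v_n}$, and the class of $t_{v_n}$. This filtration generates all events.

By (M), the arrows $\gamma(\epsilon,v_n)$ form a finite Markov chain. Its transitions of positive probability lead from $m$ to $m\,\gamma(p)$, where $p$ is a pattern with one internal node. Its recurrent states are thus computable. For each fixed $i$, the arrows $\gamma(v_i,v_{i+n})$ follow the same chain.

**Theorem 12.** *For almost every tree $t$, the following hold.*

1. *Almost every branch $\pi$ has a node $v$ such that $\pi_v$ is an $e$-branch of $t_v$ for some recurrent $e\in\mathcal E$.*
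2. *If $e\in\mathcal E$ is recurrent, then almost every branch through an $e$-node has class $\langle e,I_e\rangle$.*

*Proof.* By Fubini's theorem, we may argue under $\mu\otimes\lambda$.

If $\pi_v$ is an $e$-branch, then the chain started at $v$ visits $e$ infinitely often. Almost surely a state visited infinitely often is recurrent. Together with Ramsey's theorem, this proves part 1.

For part 2, suppose that the chain visits the recurrent state $e$. Almost surely it does so infinitely often. Fix a complete $e$-pattern $p$. At each visit there is a fixed positive conditional probability that two successive copies of $p$ occur and that $\pi$ follows their spines. By (L), this almost surely happens at arbitrarily deep $e$-nodes.

Choose such nodes $u_1<u_2<\cdots$, each strictly below the two copies starting at its predecessor. Let $h_1$ be the hole of the first copy at $u_1$. Take consecutive nodes $x,y$ of the sequence $h_1,u_2,u_3,\ldots$. Both are $e$-nodes, and the context between them begins with a copy of $p$. Since $ee=e$,
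$$\gamma(x,y)=e\,\gamma(x,y)=\gamma(\epsilon,x)\,\gamma(x,y)=\gamma(\epsilon,y)=e.$$
So $\epsilon,u_1,h_1,u_2,u_3,\ldots$ is an $e$-factorization with second block $p$. There are countably many patterns, so $\pi$ is almost surely saturated. Apply Lemma 10. ∎

Write $c_v$ for the context from the root to $v$, with $c_\epsilon$ acting as the identity. For a ray class $r$, define
$$\mathrm{Ex}_r:\quad\exists v\bigvee_{e\in\mathcal E}\ \bigvee_{r'\in R(e)}\big(t_v\text{ has an $e$-branch}\ \wedge\ [c_v]\cdot r'=r\big),$$
$$\mathrm{Pos}_r:\quad\exists v\bigvee_{e\in\mathcal E\text{ recurrent}}\big(t_v\text{ has an $e$-node}\ \wedge\ [c_v]\cdot\langle e,I_e\rangle=r\big).$$
We express the classes and arrows in these sentences through Lemma 6, so that both sentences are plain.

**Corollary 13.** *Almost surely, $\mathrm{Ex}_r$ holds if and only if some branch has class $r$. Almost surely, $\mathrm{Pos}_r$ holds if and only if the branches of class $r$ have positive measure.*

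*Proof.* The first statement follows from Ramsey's theorem and Theorem 11, applied in all subtrees.

For the second, apply Theorem 12 in all subtrees. Up to a null set, the branches are covered by the cylinders at the $e$-nodes of the subtrees $t_v$, with $e$ recurrent. On each such cylinder, almost all branches have class $[c_v]\cdot\langle e,I_e\rangle$. ∎

> **Algorithm 1: describing the branches of a random tree.**
> **Input:** a rank $k$ and a ray class $r$.
> 1. Compute the large pairs, the sentences of Lemma 6, and the sets $S$ and $\mathcal E$.
> 2. For each $e\in\mathcal E$, compute $I_e$ and the realizable profiles using Theorem B.
> 3. Decide which $e$ are prolific, using Theorem A, and which are recurrent.
>
> **Output:** the sentences $\mathrm{Ex}_r$ and $\mathrm{Pos}_r$.

## 5 From MSO+UP∇ to MSO

An *atom* is a formula $\mathsf UF.\theta(F,\pi)$, where $\theta$ is plain and has no other free variables. A formula is *flat* if it is a Boolean combination of plain formulas and atoms, possibly with different branch variables.

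**Theorem 14 (Correctness of Elimination).** *For every formula $\varphi$ of MSO+UP∇, one can compute a flat formula $\psi\approx\varphi$ whose free variables are among those of $\varphi$. If $\varphi$ is a sentence, then $\psi$ is plain.*

*Proof.* We use induction on $\varphi$. Atomic formulas and Boolean connectives are immediate. The last statement holds because every atom has a free branch variable.

**Quantifiers $\exists X$ and $\exists F$.** Write a flat formula as $\bigvee_\beta(\beta\wedge\psi_\beta)$, where $\beta$ ranges over the truth assignments to its atoms and each $\psi_\beta$ is plain. The quantified variable is not free in any atom. We can therefore move the quantifier onto the formulas $\psi_\beta$.

**The quantifier $\mathsf UF$.** The same case distinction reduces the task to $\mathsf UF.\theta$ with $\theta$ plain. By the restriction on the logic, its parameters are finite sets and branches. Let $k$ bound the rank of $\theta$.

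Consider a finite antichain $D$ that meets every branch. Call it *separating* if the subtrees rooted in $D$ avoid the finite parameters, and distinct parameter branches pass through distinct nodes of $D$. Such antichains always exist. The *piece* at $v\in D$ is the ray $(t_v,\pi_v)$ if a parameter branch $\pi$ passes through $v$, and is $t_v$ otherwise.

Then $\mathsf UF.\theta$ is equivalent to the following statement:

> There are a separating $D$, a node $v\in D$ and a set $F$ satisfying $\theta$, such that the type of $F$ on the piece at $v$ has kind $\infty$ in the class of that piece.

One direction is the pigeonhole principle. For the other, replace $F$ on that piece by larger sets of the same type.

By Lemma 6, this statement is almost surely plain, once we are given the labellings $v\mapsto[t_v,\pi_v]$ along the parameter branches. It remains to define these labellings.

Consider labellings of $\pi$ by vectors of kinds. Call one *consistent* if the label of each node is the class of the one-step context at that node, multiplied by the label of the next node. The true labelling is consistent.

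Two consistent labellings that agree at a node agree at all earlier nodes. Any finite family of distinct consistent labellings therefore takes pairwise distinct values at all sufficiently deep nodes. Since there are finitely many vectors, there are finitely many consistent labellings. Let $v^*$ be the first node of $\pi$ at which they all differ. This node is almost surely definable from $\pi$ by a plain formula.

The true labelling is the unique consistent one with value $[t_{v^*},\pi_{v^*}]$ at $v^*$. For each $r$, the statement $[t_{v^*},\pi_{v^*}]=r$ is flat. Indeed, the coordinate $\rho$ has kind $\infty$ exactly when the atom
$$\mathsf UF.\big(F\text{ lies in }t_{v^*}\text{ and has type $\rho$ on the ray }(t_{v^*},\pi_{v^*})\big)$$
holds, and the kinds $-\infty$ and $0$ are plain properties. A case distinction over these classes, one for each parameter branch, now gives a flat formula.

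**The quantifiers $\exists\pi$ and $\nabla\pi$.** Let $\varphi$ be flat. Its free variables other than $\pi$ are finite sets and branches $\pi_1,\ldots,\pi_m$. Let $k$ bound the ranks of its plain parts and of the bodies of its atoms.

Call $v$ *free* if its subtree avoids all these parameters. Every branch other than $\pi_1,\ldots,\pi_m$ passes through a free node.

For a ray class $r$, construct a flat formula $\varphi_r(v)$ from $\varphi$ as follows.

- Let $\rho$ be the type of kind $0$ in $r$. Replace each plain part $\psi$ by
 $$\exists\pi\,\big(v\in\pi\ \wedge\ \mathrm{tp}((t_v,\pi_v),\emptyset)=\rho\ \wedge\ \psi\big).$$
- Replace each atom $\mathsf UF.\theta(F,\pi)$ by the statement that $[c_v]\cdot r$ gives kind $\infty$ to some type implying $\theta$. This is almost surely plain.
- Keep the atoms on the other branch variables.

By composition, almost surely $\varphi$ and $\varphi_r(v)$ agree whenever $v\in\pi$ is free and $[t_v,\pi_v]=r$. Write $\mathrm{Ex}_r(v)$ and $\mathrm{Pos}_r(v)$ for the sentences of Corollary 13 relativized to $t_v$. Then
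$$\exists\pi.\varphi\ \approx\ \bigvee_{i\le m}\varphi[\pi_i/\pi]\ \vee\ \exists v\Big(v\text{ free}\wedge\bigvee_r\big(\varphi_r(v)\wedge\mathrm{Ex}_r(v)\big)\Big),$$
$$\neg\nabla\pi.\varphi\ \approx\ \exists v\Big(v\text{ free}\wedge\bigvee_r\big(\neg\varphi_r(v)\wedge\mathrm{Pos}_r(v)\big)\Big).$$
The second equivalence uses that the parameter branches form a null set and that there are countably many free nodes. Finally, remove the quantifier $\exists v$ as in the first case. ∎

Theorem 1 follows from Theorem 14 and Theorem A.

> **Algorithm 2: computing the probability of a sentence.**
> **Input:** a sentence $\varphi$ of MSO+UP∇.
> 1. Replace its subformulas by flat formulas, from the inside out, as in Theorem 14. Use Algorithm 1 for the branch quantifiers.
> 2. Apply Theorem A to the resulting MSO sentence.
>
> **Output:** the algebraic number $\mu\{t : t\models\varphi\}$.

*Proof of Corollary 2.* A binary branching process specifies a distribution for the root label and, for each label, a distribution for the pair of labels of the children. Let $M$ be a common denominator of all these probabilities.

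We simulate the process on a uniformly random tree over $\{1,\ldots,M\}^2$. The first component at the root selects the root label. The second component at each node selects the labels of its children. The simulated label of $x$ is computed by a finite automaton along the path to $x$, so it is defined by a plain formula with only $x$ free. Substitute these formulas for the label predicates and apply Theorem 1. ∎

## 6 Examples

For a letter $a$, let $\mathrm{Unb}_a(\pi)$ be the atom
$$\mathsf UF.\,(F\text{ is a set of consecutive nodes of $\pi$, all labelled }a).$$

### 6.1 A non-regular condition with irrational probability

*Proof of Proposition 3.* The sentence is
$$\exists\pi\,\big(\pi\text{ has at most one }c\ \wedge\ \neg\mathrm{Unb}_a(\pi)\ \wedge\ \mathrm{Unb}_b(\pi)\big).$$
We show that it is almost surely equivalent to the existence of a branch with at most one $c$.

Take as offspring of a node those grandchildren that are reached after reading $ab$, $ba$ or $bb$. Their expected number is $4\cdot\frac39>1$. As in Step 3 of Theorem 11, almost surely every subtree with a $c$-free branch has an alive node reached by a $c$-free path. From there we can follow the process, inserting the blocks $b,bb,bbb,\ldots$ in turn. The resulting branch avoids $c$ and has unbounded blocks of $b$'s. Its blocks of $a$'s eventually have length at most $2$. This proves the equivalence.

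The probability $x$ of a $c$-free branch is the greatest solution in $[0,1]$ of $x=\frac23(2x-x^2)$, so $x=\frac12$. The probability $y$ of a branch with at most one $c$ satisfies
$$y=\tfrac23(2y-y^2)+\tfrac13(2x-x^2),$$
that is, $8y^2-4y-3=0$. Hence $y=(1+\sqrt7)/4$. The complementary probability for this regular condition was computed in [16]. ∎

### 6.2 The exceptional null set is necessary

*Proof of Proposition 4.* Over $\{a,b\}$, consider the sentence saying that the leftmost branch has infinitely many $b$'s and unbounded blocks of $a$'s. It belongs to weak MSO+U. It has probability $1$, since almost surely every finite word occurs infinitely often on that branch.

Every nonempty regular language contains a tree with finitely many distinct subtrees [23]. The leftmost branch of such a tree is ultimately periodic, so the tree violates the sentence. ∎

## 7 Conclusion

On random trees, unbounding, path and almost-all-paths quantifiers over finite-set and branch parameters can be eliminated effectively, and the resulting probabilities are algebraic. The algorithm is non-elementary, as is unavoidable for MSO.

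Our result does not cover an existential set quantifier whose variable is free under one of the new quantifiers. This case includes the qualitative tree languages of Carayol, Haddad and Serre [9], as well as tree automata with boundedness conditions. There the run of the automaton may depend on the whole tree, and the decomposition into blocks used here does not apply directly. We do not know whether the probabilities of such languages are always computable.
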